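# Monodromy operators of germs of meromorphic functions and triangulated Newton diagrams

Claude

*Autonomous unpublished manuscript*

**Abstract**

For any meromorphic germ $f=P/Q$ which is non-degenerate with respect to its Newton diagrams, we construct from the diagrams a chain complex which computes every integral homology group of the Milnor fibre together with its monodromy operator. This gives the Jordan normal form in all degrees and for all eigenvalues, with no condition on the shape or the mutual position of the diagrams. An example shows that the known face-by-face formulae for Jordan blocks cannot be extended to this generality.

## 1 Germs of meromorphic functions and their monodromy

The zeta-function of a monodromy transformation is an alternating product. It does not separate the homology groups of the Milnor fibre, and it detects neither Jordan blocks nor torsion. We want to recover all this information from Newton diagrams.

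Let $P$ and $Q$ be non-zero holomorphic germs on $(\mathbb C^n,0)$ with $P(0)=0$, and let $f=P/Q$. Common factors are not cancelled. We allow $Q(0)\ne0$, so holomorphic germs are included. If $B$ is a small open ball centred at the origin, then $f:B\setminus\{Q=0\}\to\mathbb C$ is a locally trivial fibration over a small punctured disc $\Delta^*$ around $0$ ([4]; see also [11, Theorem 1.1]).

DEFINITION 1 The fibre $\mathcal M_f$ of this fibration is the *Milnor fibre* of $f$. The automorphism of $H_j(\mathcal M_f;\mathbb Z)$ induced by a positive loop in $\Delta^*$ is the $j$-th *monodromy operator*.

Let $\Gamma_+(P)$ be the Newton polyhedron of $P$. Its compact faces form the Newton diagram. For a covector $a>0$ (all coordinates positive), let $P_a$ be the sum of the terms of $P$ on whose exponents $a$ is minimal, and let $m(a,P)$ be this minimum. A germ is *convenient* if its diagram meets all the coordinate axes.

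DEFINITION 2 The germ $f$ is *non-degenerate* if, for each $a>0$, zero is a regular value of each of the maps $P_a$, $Q_a$ and $(P_a,Q_a)$ on $(\mathbb C^*)^n$.

REMARKS. (1) This is the monodromy at zero. The monodromy at infinity is obtained by exchanging $P$ and $Q$.

(2) One may also cut the fibre by a condition $\|(P,Q)\|\le\delta$, as in the preprint version of [4]. The two kinds of tubes are cofinal systems of neighbourhoods of the origin in the graph of $f$, and they give the same operators.

For non-degenerate $f$, Gusein-Zade, Luengo and Melle-Hernández [4, Theorem 3] expressed the zeta-function through the two diagrams, extending the formula of Varchenko [19]. Motivic Milnor fibres of such fractions were introduced by Raibaut [13]. Nguyen and Takeuchi [11] found the Jordan blocks under three restrictions: the eigenvalue is not $1$, the polynomials $P$ and $Q$ are convenient, and $P$ vanishes to a higher order than $Q$ on every exceptional divisor of a resolution.

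For non-degenerate holomorphic germs, the Jordan form is known for isolated singularities ([9], [17]; see also [6]). For non-isolated ones it is known outside a finite set of exceptional eigenvalues [16], while [15] gives the alternating sum of the Hodge structures.

Theorem 2 below needs none of these restrictions and holds over $\mathbb Z$. To our knowledge it is new also for $Q=1$. Theorem 3 reduces the Jordan form to ranks of explicit rational matrices, and Example 3 shows that these ranks cannot be replaced by formulae of the kind found in [11] and [17]. We do not determine the homotopy type of $\mathcal M_f$.

The proof uses the Cayley trick [3], Viro polynomials [20], and localization at dominant monomials as in [10]. The space $W$ of Section 3 is a thickened local version of the skeleton of an affine hypersurface constructed by Ruddat, Sibilla, Treumann and Zaslow [14]. For families of hypersurfaces in tori, tropical descriptions of the monodromy are given in [7] and [21]. The passage from group rings to Stanley–Reisner rings in Section 5 parallels the work of Borisov and Horja [1] on hypergeometric systems.

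## 2 Deformations of non-degenerate germs

In this section and the next, $F$ is a holomorphic germ on $(\mathbb C^N,0)$ with $F(0)=0$. It is non-degenerate if no $F_a$, $a>0$, has a critical point in $(\mathbb C^*)^N$. Fix a set $J_0\subset\{1,\dots,N\}$. Call an open neighbourhood $U$ of the origin *solid* if $z\in U$ and $|z_i'|\le|z_i|$ for all $i$ imply $z'\in U$. Put
$$U(F)=\{z\in U:\ \operatorname{Re}F(z)>0,\ z_j\neq0\text{ for }j\in J_0\}.$$

LEMMA 1 *Let $F_\tau=F_0+\gamma(\tau)(F_1-F_0)$, where $\gamma:[0,1]\to\mathbb C$ is a smooth path from $0$ to $1$. Suppose that all $F_\tau$ are non-degenerate and have the same Newton polyhedron $\Gamma_+$. If $D$ is a sufficiently small polydisc, then for every solid $U\subset D$ and every $\tau_0$ the inclusion*
$$U(F_{\tau_0})\times\{\tau_0\}\subset\mathcal D=\{(z,\tau):z\in D(F_\tau)\}$$
*is a homotopy equivalence.*

*Proof.* Let $O$ be the set of $z\in D$ such that $z^v\ne0$ for some vertex $v$ of $\Gamma_+$. All $F_\tau$ vanish outside $O$. Put $g=(z_i\,\partial F_\tau/\partial z_i)_i$. We claim that, for small $D$ and some constant $C$, at each point of $H=\{\operatorname{Re}F_\tau=0\}\subset O\times[0,1]$ one has $g\ne0$, and there are $\xi,\xi'\in\mathbb C^N$ with
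$$\|\xi\|,\|\xi'\|<C,\qquad \operatorname{Re}\xi_i>1,\qquad \operatorname{Re}\langle\xi,g\rangle=0,\qquad \langle\xi',g\rangle=\partial F_\tau/\partial\tau. \tag{1}$$
Here the pairing is bilinear.

If not, there are points $(z_k,\tau_k)\in H$ with $z_k\to0$ and $\tau_k\to\tau$ at which the claim fails for $C=k$. Take the toric modification given by a unimodular subdivision of the dual fan of $\Gamma_+$. It is proper and surjective, so a subsequence of the $z_k$ lifts to a sequence converging in one chart. For some vertex $v$, all $z^{m-v}$ with $m\in\Gamma_+\cap\mathbb Z^N$ are regular monomials in this chart.

Let $a$ be the sum of the covectors corresponding to the coordinates which vanish at the limit point. Since this point lies over the origin, $a>0$. The value of $z^{m-v}$ there is zero unless $a$ is minimal at $m$, in which case it is $y^{m-v}$ for a fixed $y\in(\mathbb C^*)^N$. Divide $F_\tau$, $g$ and $\partial F_\tau/\partial\tau$ by $|z_k^v|$. Along a subsequence, the third quotient is bounded, and the first two converge to $F_\infty$ and $g_\infty$. Up to a common non-zero factor, these are the value and the logarithmic gradient of $(F_\tau)_a$ at $y$.

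Non-degeneracy gives $g_\infty\ne0$. Since $\operatorname{Re}F_\infty=0$, the Euler identity gives $\operatorname{Re}\langle a,g_\infty\rangle=0$. Scale $a$ so that all $a_i\geq2$. Then
$$\xi=a-\operatorname{Re}\langle a,g\rangle\,\bar g/\|g\|^2,\qquad \xi'=(\partial F_\tau/\partial\tau)\,\bar g/\|g\|^2$$
satisfy (1) for large $k$. This contradiction proves the claim.

Thus $H$ is a smooth hypersurface. A partition of unity gives smooth $\xi,\xi'$ on $O\times[0,1]$ which satisfy the inequalities in (1) everywhere and the equations on $H$. For constants $\epsilon\in[-1,1]$ and $K>C$, the vector field
$$\dot\tau=\epsilon,\qquad \dot z_i=-z_i(K\xi_i+\epsilon\xi_i')$$
is tangent to $H$. Along it, each non-zero $|z_i|$ decreases at a bounded exponential rate which is at least $K-C$. Its trajectories therefore stay in $\mathcal D$.

Move each point $(z,\tau)$ for unit time with $\epsilon=\tau_0-\tau$. For large $K$ this homotopy carries $\mathcal D$ into $U(F_{\tau_0})\times\{\tau_0\}$, and it keeps the latter set inside itself. □

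## 3 The set $\{\operatorname{Re}F>0\}$ via triangulations

Let $V\subset\mathbb Z^N_{\ge0}\setminus\{0\}$ be a set of $\nu$ points. Let $\omega:V\to\mathbb R$ be *generic*, that is, it does not agree with an affine function on any affinely dependent subset. For $a>0$, let $V_a\subset V$ be the set where $a$ is minimal. Let $\Sigma$ consist of the sets
$$\sigma=\{v\in V_a:\ \langle b,v\rangle+\omega(v)\text{ is minimal on }V_a\},\qquad a>0,\ b\in\mathbb R^N. \tag{2}$$
Each $\sigma$ is affinely independent and lies in a hyperplane missing the origin, so it is *linearly* independent. The simplicial complex $\Sigma$ is a regular triangulation of the Newton diagram of $V$.

Points of its realization $|\Sigma|$ are written in barycentric coordinates $p=(p_v)_{v\in V}$. Let $I(\sigma)$ be the set of indices $i$ such that $v_i\neq0$ for some $v\in\sigma$. For a large number $T$, put
$$t_v=e^{-T\omega(v)}z^v,\qquad F=\sum_{v\in V}t_v,\qquad \mu=\max_v|t_v|,\qquad \delta_v=\log(\mu/|t_v|)\in[0,\infty].$$

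LEMMA 2 *Fix $R>0$. If $T$ is large enough, then $F$ is non-degenerate, and $\{v:\delta_v(z)\le R\}\in\Sigma$ for all $z$ with $\mu(z)>0$ in a sufficiently small polydisc.*

*Proof.* If a finite system of non-strict linear inequalities is solvable with an arbitrarily small error, then it is solvable, because projections of polyhedra are closed. We apply this to finitely many systems.

Replacing $R$ by $R+1$, we may assume that $z$ lies in the torus and that $\delta_v(z)\le R$ on the set $\sigma$ in question. Put $x_i=-\log|z_i|$, and suppose that all $x_i>A$. Then
$$\langle x,v-u\rangle+T(\omega(v)-\omega(u))\le R\qquad(v\in\sigma,\ u\in V).$$
Divide by $T$. For large $T$ we find $b$ such that $b+\omega$ attains its minimum on $V$ at all points of $\sigma$. Now fix $T$ and divide by $A$ instead. For large $A$ we find $a\in[1,\infty)^N$ with $\sigma\subset V_a$. Hence $\sigma\in\Sigma$.

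The first of these two arguments applies to $V_a$ and to any point of the torus. So, for any given $R'$ and large $T$, the terms of $F_a$ within a factor $e^{R'}$ of the largest one have linearly independent exponents. If $R'$ is large, the remaining terms cannot cancel them in the logarithmic gradient $\sum_{v\in V_a}t_vv$. □

Define
$$W=\{(p,z)\in|\Sigma|\times\mathbb C^N:\ z_j\ne0\text{ for }j\in J_0,\ \ z^v\notin\mathbb R_{\le0}\text{ whenever }p_v>0\}.$$
For $z\in D(F)$, let $p(z)$ have coordinates proportional to
$$\max(0,\ |t_v|-e^{-R}\mu)\cdot(|t_v|+\operatorname{Re}t_v).$$
If $\nu e^{-R}<1$, these numbers do not all vanish, since otherwise $\operatorname{Re}F\le-\mu+\nu e^{-R}\mu<0$. By Lemma 2 we get a continuous map $\Phi:D(F)\to W$, $z\mapsto(p(z),z)$.

THEOREM 1 *Choose $R$ large, then $T$ large, and then the polydisc $D$ small. Then $\Phi$ is a weak homotopy equivalence.*

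*Proof.* We use Lemma 2 with $R+2$ in place of $R$. For $\sigma\in\Sigma$ and $J\supset J_0\cup I(\sigma)$, put
$$D_{\sigma,J}=\{z\in D(F):\ z_j\ne0\ (j\in J),\ \ \delta_u>R\ (u\notin\sigma)\},$$
$$W_{\sigma,J}=\{(p,z)\in W:\ z_j\ne0\ (j\in J),\ \ p_u<1/\nu\ (u\notin\sigma)\}.$$
These are open coverings, and $\Phi(D_{\sigma,J})\subset W_{\sigma,J}$. In both coverings the sets with indices $(\sigma,J)$ and $(\sigma',J')$ intersect in the set with index $(\sigma\cap\sigma',J\cup J')$, which is empty if $\sigma\cap\sigma'=\emptyset$. A map which is a weak equivalence on all finite intersections of corresponding open sets is a weak equivalence [5, Corollary 4K.2]. So it suffices to treat one pair $(\sigma,J)$.

Put $\alpha(z)=(z_j/|z_j|)_{j\in J}$ and
$$\Theta=\{\theta\in(S^1)^J:\ \theta^v\ne-1\text{ for some }v\in\sigma\}.$$
The map $\alpha:W_{\sigma,J}\to\Theta$ is a homotopy equivalence. To see this, first shrink the $p_u$, $u\notin\sigma$, to zero. Then move $|z_j|$ to $1$ for $j\in J$ and to $0$ for $j\notin J$. Finally move $p$ linearly to the point with coordinates proportional to $1+\operatorname{Re}\theta^v$, $v\in\sigma$. It remains to show that $\alpha:D_{\sigma,J}\to\Theta$ is a homotopy equivalence.

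We first make some choices which depend only on $V$ and $\omega$. Choose a linear map $\rho:\mathbb R^\sigma\to\mathbb R^{I(\sigma)}$ with $\langle\rho(y),v\rangle=y_v$ for $v\in\sigma$, and extend it $\mathbb C$-linearly. For each $\sigma'\in\Sigma$, choose $b\in[1,\infty)^N$ and $\beta\in\mathbb R$ such that $\langle b,u\rangle-\beta$ is $0$ on $\sigma'\cap\sigma$ and $1$ on $\sigma'\setminus\sigma$. This is possible because $\sigma'$ is linearly independent and some positive covector is constant on it. Let $C\ge1$ bound all the numbers $|\langle b,u\rangle-\beta|$, $|\langle\rho(y),u\rangle|$ and $|\rho(y)_i|$, where $u\in V$ and $\max|y_v|\le1$. Put $\kappa=1/(100C^2)$.

*Step 1: deforming $D_{\sigma,J}$ into its subset $\{\operatorname{Re}F>\kappa\mu\}$.* Near a given point, use the pair $(b,\beta)$ chosen for the simplex $\sigma'=\{u:\delta_u\le R+2\}$ of that point. A partition of unity gives continuous $b(z)$ and $\beta(z)$ with the same bounds, such that
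$$\delta_u(z)\le R+1\quad\Longrightarrow\quad\langle b,u\rangle-\beta=\begin{cases}0,&u\in\sigma,\\1,&u\notin\sigma.\end{cases}$$
Put $q=\frac1{4C}\,\rho\big((\bar t_v/|t_v|)_{v\in\sigma}\big)$, and move $z$ along the path $z_i(s)=z_ie^{s(q_i-b_i)}$, $0\le s\le1/(2C)$. Then
$$e^{\beta s}t_u(z(s))=t_u(z)e^{sk_u},\qquad k_u=\langle q-b,u\rangle+\beta,\qquad |k_u|\le C+\tfrac14 .$$
No $|z_i|$ increases. Let $t_{v_0}$ be a largest term at $z$, so that $v_0\in\sigma$ and $|k_{v_0}|\le\frac14$. For $u\notin\sigma$, the ratio $|t_u/t_{v_0}|$ decreases if $\delta_u(z)\le R+1$, and otherwise it grows by a factor less than $e$. So the conditions $\delta_u>R$ persist.

Now differentiate $e^{\beta s}\operatorname{Re}F(z(s))$. If $u\in\sigma$ and $\delta_u(z)\le R+1$, then $k_ut_u=|t_u|/(4C)$, and this term contributes at least $|t_u(z)|/(8C)$. Every other term contributes at most $6Ce^{-R}\mu(z)$ in absolute value. For large $R$ the derivative is therefore at least $\mu(z)/(16C)$. So the path stays in $D_{\sigma,J}$, and at its end $\operatorname{Re}F\ge\mu/(32eC^2)>\kappa\mu$.

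*Step 2: a section of $\alpha$.* Let $a$ and $b$ define $\sigma$ as in (2), and put $x=Aa+Tb$ with $A$ large. For $r\in[e^{-R},2]^\sigma$ and $\theta\in(S^1)^J$, define a point $z(r,\theta)$ by
$$z_j=\theta_j\exp(-x_j+\rho(\log r)_j)\quad(j\in J),\qquad z_j=0\quad(j\notin J).$$
It lies in $D$, and the moduli of its terms $t_v$, $v\in\sigma$, are proportional to the $r_v$. Since $T\gg R$, every other term is less than $e^{-R}$ times each of these. Hence $z(r,\theta)\in D_{\sigma,J}$ whenever
$$\sum_{v\in\sigma}r_v\operatorname{Re}\theta^v>2\nu e^{-R}. \tag{3}$$
Let $\Theta'=\{\theta:\operatorname{Re}\theta^v>\kappa/(2\nu)\text{ for some }v\in\sigma\}$. For $\theta\in\Theta'$ and large $R$, the numbers $r^*_v=e^{-R}+\max(0,\operatorname{Re}\theta^v)$ satisfy (3). This defines a map $S:\Theta'\to D_{\sigma,J}$, $S(\theta)=z(r^*,\theta)$.

The composition $\alpha S$ is the inclusion $\Theta'\subset\Theta$, which is a homotopy equivalence. Indeed, under the fibre bundle $(S^1)^J\to(S^1)^\sigma$, $\theta\mapsto(\theta^v)$, these two sets are the preimages of the complements of a closed cube and of its centre.

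*Step 3: deforming into the section.* Let $z\in D_{\sigma,J}$ satisfy $\operatorname{Re}F>\kappa\mu$. Then $\theta=\alpha(z)$ lies in $\Theta'$. Put $r_v=\max(|t_v|/\mu,e^{-R})$ for $v\in\sigma$.

First shrink the $z_j$, $j\notin J$, to zero. Then move the $\log|z_j|$, $j\in J$, linearly until the point $z(r,\theta)$ is reached. Let $t_{v_0}$ be a largest term at the start. During these moves the ratios $|t_v/t_{v_0}|$ change by at most $e^{-R}$ for $v\in\sigma$, and they stay below $e^{-R}$ for $v\notin\sigma$. So $\operatorname{Re}F/|t_{v_0}|>\kappa-2\nu e^{-R}>0$ throughout. For large $R$ the vector $r$ satisfies the convex condition (3), so we can finally move $r$ linearly to $r^*$.

By Steps 1 and 3, the identity of $D_{\sigma,J}$ factors through $S$ up to homotopy. Since $\alpha S$ is a homotopy equivalence, so are $S$ and $\alpha$. □

## 4 Monodromy operators via Newton diagrams

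We return to $f=P/Q$. Let $V_1$ and $V_2$ be the sets of vertices of $\Gamma_+(P)$ and $\Gamma_+(Q)$, and let $V=V_1\sqcup V_2$. We identify $V$ with the set of vertices of the Newton polyhedron of $s_1P+s_2Q$, a germ in $n+2$ variables.

For $a\in\mathbb R^n$ and $d\in\mathbb R$, consider the function equal to $\langle a,v\rangle$ on $V_1$ and to $\langle a,v\rangle+d$ on $V_2$. Let $V(a,d)\subset V$ be the set where it is minimal. The sets $V(a,d)$ with $a>0$ are the vertex sets of the compact faces of that polyhedron.

Choose a generic $\omega:V\to\mathbb R$, and let $\Sigma$ be the triangulation (2) of these faces. Let $\Sigma^+\subset\Sigma$ be the subcomplex of simplices contained in some $V(a,d)$ with $a>0$ and $d>0$. A simplex is *mixed* if it meets both $V_1$ and $V_2$. From now on $I(\sigma)\subset\{1,\dots,n\}$ refers only to the variables $x_1,\dots,x_n$ of $f$.

For $\sigma\in\Sigma$, consider the following lattices and elements:
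$$L_\sigma=\mathbb Z^\sigma/\mathbb Z(1,\dots,1),\qquad g_i=(v_i)_{v\in\sigma},\qquad h=\text{the indicator vector of }\sigma\cap V_1,\qquad \bar L_\sigma=L_\sigma/\mathbb Zh .$$
Inside group rings we write the lattices multiplicatively. Put
$$\mathcal C^+=\bigoplus_{\sigma\in\Sigma^+}\mathbb Z[L_\sigma]\otimes{\textstyle\bigwedge}\mathbb Z^{I(\sigma)},\qquad \mathcal C=\bigoplus_{\sigma\in\Sigma}\mathbb Z[\bar L_\sigma]\otimes{\textstyle\bigwedge}\mathbb Z^{I(\sigma)},$$
where the $k$-th exterior power in the summand $\sigma$ has degree $\dim\sigma+k$.

Order the set $V$. On the summand $\sigma$, the differential is $\sum_j(-1)^j\varphi_j+(-1)^{\dim\sigma}\partial$. Here $\varphi_j$ maps to the summand of the $j$-th facet $\sigma'$ of $\sigma$, and it is induced by the coordinate projections $\mathbb Z^\sigma\to\mathbb Z^{\sigma'}$ and $\mathbb Z^{I(\sigma)}\to\mathbb Z^{I(\sigma')}$. (A vertex has no facets.) The map $\partial$ is the Koszul differential with $\partial e_i=g_i-1$.

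The projections $L_\sigma\to\bar L_\sigma$ define a chain map $\mathcal C^+\to\mathcal C$. Let $\mathcal K$ be its cone, so that $\mathcal K_j=\mathcal C_j\oplus\mathcal C^+_{j-1}$. Multiplication by $h$ is an automorphism of $\mathcal K$.

**THEOREM 2** *Let $f=P/Q$ be non-degenerate. For every $j$ there is an isomorphism*
$$H_j(\mathcal M_f;\mathbb Z)\cong H_{j+2}(\mathcal K)$$
*under which the monodromy operator becomes multiplication by $h$.*

*Proof.* Put
$$X=B\setminus\{P=Q=0\},\qquad Y=\{(x,c)\in B\times\Delta^*:P+cQ\ne0\}.$$
The complement of $Y$ in $X\times\Delta^*$ is the closed smooth hypersurface $\{Q\neq0,\ f=-c\}$. This is the total space of the Milnor fibration. Let a tilde denote the infinite cyclic covering on which $\log c$ is defined. The Thom isomorphism gives
$$H_j(\mathcal M_f)\cong H_{j+2}(X\times\widetilde{\Delta^*},\widetilde Y).$$
So we have to compute the homology of the cone of the map $\widetilde Y\to X$. The monodromy is the inverse of the deck transformation $\log c\mapsto\log c+2\pi i$.

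Consider the germs
$$F(x,s_1,s_2)=s_1P+s_2Q,\qquad G(x,s,c)=s(P+cQ).$$
For $F$ take $J_0=\emptyset$, and for $G$ let $J_0$ consist of the coordinate $c$. One has $G=F\circ\psi$, where $\psi(x,s,c)=(x,s,sc)$.

The truncations of $F$ are $s_1P_a$, $s_2Q_a$ and $s_1P_a+s_2Q_a$, so $F$ is non-degenerate. The map $\psi$ is an automorphism of the torus. It identifies the truncations of $G$ with those truncations of $F$ for which $s_2$ has a greater weight than $s_1$. Hence $G$ is also non-degenerate, and the triangulation (2) for its exponents is $\Sigma^+$.

Take solid neighbourhoods $U$ and $U'$ which are products of $B$ and small discs. The projections $U(F)\to X$ and $U'(G)\to Y$ have convex fibres and continuous sections. So $\psi:U'(G)\to U(F)$ is equivalent to $Y\to X$.

Let $F_1$ be the polynomial of Section 3 built from $V$ and $\omega$. It has the same Newton polyhedron as $F$. Non-degeneracy is a Zariski open condition on the coefficients [8], so $F$ can be joined to $F_1$ by a path $F_\tau$ as in Lemma 1. Then $G_\tau=F_\tau\circ\psi$ is also such a path. Lemma 1 and Theorem 1, applied to both with the same $R$ and $T$, replace our map by
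$$W^+\to W,\qquad (p,z)\mapsto(p,\psi(z)),$$
where $W^+$ and $W$ are the models for $G_1$ and $F_1$. All the equivalences used commute with $\psi$ and preserve the coordinate $c$. They therefore lift equivariantly to the coverings.

Cover $W$ and $\widetilde W^+$ by the open sets $\{p_v>0\}$. The nerves of these coverings are $\Sigma$ and $\Sigma^+$. Let $A_\sigma$ be the set of $(x,s_1,s_2)$ at which no monomial of $\sigma$ lies in $\mathbb R_{\le0}$. Let $A_\sigma^+$ be the analogous set of triples $(x,s,\log c)$. The intersections with index $\sigma$ project to $A_\sigma$ and $A^+_\sigma$ by homotopy equivalences, as one sees by moving $p$ linearly to the barycentre of $\sigma$. By the Mayer–Vietoris principle, the chain complexes of $W$ and $\widetilde W^+$ are naturally quasi-isomorphic to the total complexes formed by the singular chains of the $A_\sigma$ and of the $A_\sigma^+$.

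Now put
$$E^+_\sigma=(\mathbb R^{I(\sigma)}\times L_\sigma)/\mathbb Z^{I(\sigma)},\qquad E_\sigma=(\mathbb R^{I(\sigma)}\times\bar L_\sigma)/\mathbb Z^{I(\sigma)},$$
where $e_i$ acts by translation by $(e_i,g_i)$. Given a point of $A^+_\sigma$ or $A_\sigma$, choose real arguments $2\pi\theta_i$ of the $x_i$, $i\in I(\sigma)$. Choose also real arguments of those of $s,s_1,s_2$ which occur in $\sigma$. Together with $\operatorname{Im}\log c$, these determine a real argument of each monomial $v\in\sigma$. Let $2\pi k_v$ be the multiple of $2\pi$ nearest to it. The class of $(\theta,k)$ does not depend on the choices. We obtain maps $A^+_\sigma\to E^+_\sigma$ and $A_\sigma\to E_\sigma$ which commute with passing to faces and with $\psi$.

For a fixed $k\in\mathbb Z^\sigma$, the admissible real arguments form a non-empty convex set, because the exponents of the monomials are linearly independent. Hence the $\mathbb Z^{I(\sigma)}$-coverings of $A^+_\sigma$ and $A_\sigma$ have contractible components, indexed by $L_\sigma$ and $\bar L_\sigma$ respectively. So both maps are homotopy equivalences.

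The spaces $E^+_\sigma$ and $E_\sigma$ are cubical complexes, and all the maps between them are cellular. We may therefore use cellular chains. Take as cells the coordinate cubes whose edges run from $0$ to $-e_i$. The cellular complexes are then exactly the summands of $\mathcal C^+$ and $\mathcal C$. Finally, the deck transformation adds to $k$ the indicator vector of $\sigma\cap V_2$. That is, it acts as multiplication by $h^{-1}$. □

REMARK. The formula of [4] follows by taking the zeta-function of each summand. Only the mixed $\sigma\in\Sigma^+$ with $\dim\sigma=\#I(\sigma)=l$ contribute. For such $\sigma$, the element $h$ permutes the finite set $L_\sigma/\langle g_i\rangle$ in cycles of length $m(a,P)-m(a,Q)$. Here $P$ and $Q$ are restricted to $\mathbb C^{I(\sigma)}$, and $a$ is the primitive covector determined by $\sigma$. The number of cycles is the normalized volume of $\sigma$. For fixed $a$, these volumes add up to the exponent $(l-1)!\,V_a$ of [4].

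## 5 The Jordan normal form

The $g_i$ generate a subgroup of finite index in $\bar L_\sigma$, by the linear independence of $\sigma$. For $\sigma\in\Sigma^+$ the same is true in $L_\sigma$: the inclusion $\sigma\subset V(a,d)$ with $d\neq0$ expresses $h$ as a real combination of the $g_i$.

Consider all characters of the lattices $L_\sigma$ ($\sigma\in\Sigma^+$) and $\bar L_\sigma$ ($\sigma\in\Sigma$) which are trivial on the $g_i$. Extended by $1$ outside $\sigma$, they form a finite set $\mathfrak X\subset(\mathbb C^*)^V$. Each $\chi\in\mathfrak X$ has finite order and satisfies $\prod_v\chi_v=1$ and $\prod_v\chi_v^{v_i}=1$ for all $i$. Put
$$\sigma_\chi=\{v:\chi_v\ne1\},\qquad\lambda(\chi)=\prod_{v\in V_1}\chi_v .$$
Introduce variables $\eta_v$, $v\in V$, and put
$$S_\sigma=\mathbb C[\eta]\Big/\Big(\eta_v\ (v\notin\sigma),\ \sum_{v\in V}\eta_v\Big),\qquad \xi_i=\sum_{v\in V}v_i\eta_v,\qquad \ell=\sum_{v\in V_1}\eta_v .$$
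Define $\mathcal K(\chi)$ in the same way as $\mathcal K$, with the following changes:

(i) only simplices containing $\sigma_\chi$ are used;

(ii) $\mathbb Z[L_\sigma]$ is replaced by $S_\sigma$, and $g_i-1$ by $\xi_i$;

(iii) $\mathbb Z[\bar L_\sigma]$ is replaced by $S_\sigma/(\ell)$ if $\lambda(\chi)=1$, and by $0$ otherwise.

Call the sum of the polynomial degree and the exterior degree the *weight*. The differential preserves the weight, and $\ell$ raises it by one. The $\xi_i$ span the linear part of each of the rings that occur. So the Koszul homology of each summand is the exterior algebra on the space of linear relations among the $\xi_i$, $i\in I(\sigma)$. In particular, the homology of $\mathcal K(\chi)$ lies in weights at most $n$. It is computed, together with the action of $\ell$, by finite matrices with rational entries.

**THEOREM 3** *For non-degenerate $f$, the generalized $\lambda$-eigenspace of the monodromy operator on $H_j(\mathcal M_f;\mathbb C)$ is isomorphic to*
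$$\bigoplus_{\chi\in\mathfrak X:\ \lambda(\chi)=\lambda}H_{j+2}(\mathcal K(\chi)),$$
*with the monodromy acting as $\lambda\exp\ell$. Thus the number of its Jordan blocks of size at least $k$ is $\operatorname{rk}\ell^{k-1}-\operatorname{rk}\ell^k$, the ranks being taken on this space.*

*Proof.* The complex $\mathcal K\otimes\mathbb C$ consists of finitely generated modules over $\mathbb C[y_v^{\pm1}:v\in V]$, with $g_i=\prod_v y_v^{v_i}$ and $h=\prod_{v\in V_1}y_v$. The Koszul homology of each summand is supported on the finite set $\mathfrak X$. Hence $H_*(\mathcal K\otimes\mathbb C)$ is the direct sum of its completions at the points $\chi\in\mathfrak X$, and completion commutes with homology.

At $\chi$, put $y_v=\chi_v\exp\eta_v$. The completed group rings are then the completions of the rings described in (i)–(iii), and $h=\lambda(\chi)\exp\ell$. Moreover $g_i-1=\exp\xi_i-1$ is $\xi_i$ times a unit of $\mathbb C[[\eta]]$. Rescaling the $e_i$ by these units identifies the completed complex with the completion of $\mathcal K(\chi)$. Its homology is that of $\mathcal K(\chi)$, since the latter lies in finitely many weights. □

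In one case the answer is particularly short.

LEMMA 3 *Let $\sigma_\chi=\{v,w\}$ with $v\in V_1$, $w\in V_2$ and $\#I(\sigma_\chi)=n$. Suppose that the link $\Lambda$ of this edge in $\Sigma^+$ is a ball or a sphere of dimension $n-2$. For a vertex $u$ of $\Lambda$, put $u'=u-v$ if $u\in V_1$ and $u'=u-w$ if $u\in V_2$. Let $\mathbb C[\Lambda]$ be the Stanley–Reisner ring in the variables $\eta_u$, and let $A$ be the quotient of $\mathbb C[\Lambda][\ell]$ by the $n$ coordinates of*
$$\ell\,(v-w)+\sum_u\eta_uu'. \tag{4}$$
*Then $\chi$ contributes only to $H_{n-1}(\mathcal M_f;\mathbb C)$, and the sizes of its Jordan blocks are those of multiplication by $\ell$ on $A$.*

*Proof.* Here $\lambda(\chi)=\chi_v\ne1$. Eliminating $\eta_v$ and $\eta_w$ gives $S_\sigma=\mathbb C[\ell,\eta_u:u\in\sigma\setminus\sigma_\chi]$, and the $\xi_i$ become the coordinates of (4).

For a Cohen–Macaulay complex $\Lambda$, the rings $\mathbb C[\eta_u:u\in\sigma']$, $\sigma'\in\Lambda\cup\{\emptyset\}$, form under the face maps a complex with homology only at the top. This homology is the canonical module of $\mathbb C[\Lambda]$ [2, Theorem 5.7.3]. The $\xi_i$ are a system of parameters of $\mathbb C[\Lambda][\ell]$, hence a regular sequence on its canonical module. So the homology of $\mathcal K(\chi)$ is the canonical module of the Artinian ring $A$, placed in degree $n+1$. This module is the dual space of $A$. □

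As an application, we extend the count of blocks of maximal size in [11] to all non-degenerate germs. For $v\in V_1$ and $w\in V_2$, put $\Pi(v,w)=\{a\in\mathbb R^n:v,w\in V(a,1)\}$.

COROLLARY *Jordan blocks with eigenvalue $\lambda\ne1$ have size at most $n$, and those of size $n$ occur only in $H_{n-1}$. Their number is the number of pairs $(v,w)$ such that $\Pi(v,w)$ is a compact $(n-1)$-dimensional polytope in the open positive orthant and $\lambda^{v_i-w_i}=1$ for all $i$.*

*Proof.* If $\lambda(\chi)\neq1$, then $\sigma_\chi$ is mixed. The homology of the summand $\sigma$ lies in weights at most $\#I(\sigma)-\dim\sigma\le n-1$, which gives the bound. A block of size $n$ must run from weight $0$ to weight $n-1$. Weight $n-1$ occurs only if $\sigma_\chi$ is an edge $\{v,w\}$ with $\#I(\sigma_\chi)=n$, and only in $H_{n-1}(\mathcal M_f)$. The weight $0$ part in this degree is $\widetilde H_{n-2}(\Lambda)$, where $\Lambda$ is the link of the edge.

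The sets $V(a,1)$, $a\in\mathbb R^n$, span the cells of a regular subdivision of the convex hull of $V$ in $\mathbb R^n$. The complex $\Sigma^+$ is part of a triangulation refining it. So $\widetilde H_{n-2}(\Lambda)\neq0$ exactly when the midpoint of the edge is an interior point of $|\Sigma^+|\subset\mathbb R^n$. This means that the dual cell $\Pi(v,w)$ is compact and all its vertices are positive.

In that case $\Lambda$ is a sphere, and $A$ is the cohomology ring of a complete simplicial toric variety of dimension $n-1$. By (4), $-\ell$ is the nef class with polytope $\Pi(v,w)$. So $\ell^{n-1}$ has rank $1$ if this polytope has dimension $n-1$, and rank $0$ otherwise.

Finally, for each pair in the statement, a generic $a\in\Pi(v,w)$ has $V(a,1)=\{v,w\}$, so this edge lies in $\Sigma^+$. The only possible character is $\chi_v=\lambda$, $\chi_w=\lambda^{-1}$, and it belongs to $\mathfrak X$ exactly when all $\lambda^{v_i-w_i}=1$. □

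## 6 The Pham type formula for $\Sigma^+=\Sigma$

Suppose that $\Sigma^+=\Sigma$. This holds, for instance, if $m(a,P)>m(a,Q)$ for all $a>0$. Then $\mathcal C^+\to\mathcal C$ is surjective with kernel $(h-1)\mathcal C^+$. Multiplication by $h-1$ is injective on the mixed summands and zero on the others. Therefore
$$H_j(\mathcal M_f;\mathbb Z)\cong H_{j+1}\Big(\bigoplus_{\sigma\text{ mixed}}\mathbb Z[L_\sigma]\otimes{\textstyle\bigwedge}\mathbb Z^{I(\sigma)}\Big), \tag{5}$$
where the face maps to non-mixed simplices are omitted.

In particular, let $Q=1$, let $P$ be any non-degenerate holomorphic germ, and let $\Sigma_P$ be the triangulation (2) of its diagram. Then
$$H_j(\mathcal M_P;\mathbb Z)\cong H_j\Big(\bigoplus_{\sigma\in\Sigma_P}\mathbb Z[y_v^{\pm1}:v\in\sigma]\otimes{\textstyle\bigwedge}\mathbb Z^{I(\sigma)}\Big),\qquad\partial e_i=\prod_{v\in\sigma}y_v^{v_i}-1,$$
and the monodromy is multiplication by $\prod_v y_v$. For $P=\sum x_i^{a_i}$ this complex is quasi-isomorphic to the chain complex of the join of the groups $\mathbb Z/a_i$, which is the description of Pham [12].

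## 7 Examples

**Example 1.** Let $f=(x^2+y^3)/y^2$. Then $\Sigma^+=\Sigma$ is the triangle with vertices $u=(2,0)$, $v=(0,3)$ and $w=(0,2)$. In (5), the triangle has homology $\mathbb Z[\mathbb Z/2]$ in degree $2$. The edge $uw$ has homology $\mathbb Z[\mathbb Z/2]$ in degrees $1$ and $2$, and the edge $vw$ has homology $\mathbb Z$ in degree $1$. The face map from the triangle to the degree $1$ homology of $uw$ is bijective. So $H_0=\mathbb Z$ and $H_1=\mathbb Z[\mathbb Z/2]$, with $h$ acting as the generator of $\mathbb Z/2$.

This can be checked directly. The substitution $x=yt$, $y=c-t^2$ identifies $\mathcal M_f$ with a disc without the two points $t=\pm\sqrt c$, and the monodromy exchanges these points.

**Example 2.** Even for convenient $P$ and $Q$, the homology need not be confined to degrees $0$, $1$ and $n-1$. Let $n\ge4$, $P=\sum x_i^2$ and $Q=\sum\alpha_ix_i^2$, with distinct non-zero $\alpha_i$. Up to homotopy, $\mathcal M_f$ is the mapping torus of the involution $\iota:x\mapsto-x$ on the Milnor fibre $\{P=c,\ Q=1\}$ of an isolated complete intersection singularity. That fibre is a non-trivial bouquet of $(n-2)$-spheres.

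Modulo $2$ one has $(\iota_*-1)^2=0$, so $\iota_*-1$ is not surjective. By the Wang sequence, $H_{n-2}(\mathcal M_f;\mathbb Z)\ne0$. Thus the local Milnor fibre is not always a bouquet of a circle and $(n-1)$-spheres, a possibility raised in the introduction of [18].

**Example 3.** We construct non-degenerate germs $f_1$ and $f_2$ on $(\mathbb C^5,0)$, with convenient numerators and denominators, and an eigenvalue $\lambda\ne1$ with the following properties.

(a) The faces $V(a,d)$ containing a certain edge $\{v,w\}$ form isomorphic posets for the two germs, with the same signs of $d$. Corresponding faces with $d>0$ are unimodularly equivalent simplices.

(b) For each germ there is exactly one $\chi$ with $\lambda(\chi)=\lambda$, and $\sigma_\chi=\{v,w\}$.

(c) The Jordan blocks with eigenvalue $\lambda$ have sizes $3,2,2,1,1$ for $f_1$ and $3,2,2,2$ for $f_2$.

Consequently, no formula involving only the lattice structure of the faces which carry $\lambda$ and the combinatorics of their links can give the Jordan form for all convenient pairs.

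Take a lattice with basis $u_0,\dots,u_4$. For $k=1,2$, let $\mathcal U_k$ consist of these five vectors and
$$u_1^*=ku_0-u_1+u_2+2u_3,\qquad u_3^*=u_0+2u_1+u_2-u_3,$$
$$u_2^*=u_0-u_2+2u_4,\qquad u_4^*=u_0+2u_2-u_4 .$$
Identify the lattice with $\mathbb Z^5$ by means of another basis, lying in the interior of the cone spanned by $u_0,\dots,u_4$. Put $v=(m,\dots,m)$ and $w=v-pu_0$. Let $f_k=P_k/Q$, where $P_k$ and $Q$ are generic linear combinations of the following monomials:
$$P_k:\quad x^v,\ \ x^{v+u}\ (u\in\mathcal U_k),\ \ x_1^K,\dots,x_5^K;\qquad\quad Q:\quad x^w,\ \ x_1^{K+1},\dots,x_5^{K+1}.$$

The integers $p$, $m$, $K$ are chosen as follows. Form the matrix whose columns are the exponents of $P_k$ with a $1$ appended. Its minors are integer polynomials in $(m,K)$. Choose an integer point $(m_0,K_0)$ at which none of the non-zero minors vanishes, for $k=1,2$. Choose a prime $p$ dividing none of these values. Then take $K\gg m\gg p$ with $(m,K)\equiv(m_0,K_0)\pmod p$. With this choice, any set of exponents of $P_k$ which is affinely dependent modulo $p$ is affinely dependent over $\mathbb Q$. Put $\lambda=e^{2\pi i/p}$.

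*Proof of* (a). The faces containing $v$ and $w$ are given by the non-zero covectors $a$ which are non-negative on $\mathcal U_k$. Such covectors are positive, and $d=p\langle a,u_0\rangle$. Since $K\gg m$, these faces contain none of the vertices on the axes. For $d>0$, normalize $\langle a,u_0\rangle=1$ and put $a_i=\langle a,u_i\rangle$. The covectors then form the polyhedron
$$a_i\ge0,\qquad a_2\le1+2a_4,\qquad a_4\le1+2a_2,\qquad a_1\le k+a_2+2a_3,\qquad a_3\le1+a_2+2a_1 .$$
For both values of $k$, the sets of inequalities which can become equalities simultaneously are the simplices of the join $\Lambda$ of the two paths
$$(u_1^*,\ u_3,\ u_1,\ u_3^*)\qquad\text{and}\qquad(u_2^*,\ u_4,\ u_2,\ u_4^*).$$
Each maximal simplex of $\Lambda$, together with $u_0$, is a lattice basis. The recession cones of the faces of the polyhedron, which account for $d=0$, do not depend on $k$. This proves (a). It also shows that the link of $\{v,w\}$ in $\Sigma^+$ is the $3$-ball $\Lambda$.

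*Proof of* (b). Let $\lambda(\chi)=\lambda$. Then $\sigma_\chi$ is mixed and lies in some $V(a,d)$ with $a>0$ and $d>0$. The exponents of the $x_i^{K+1}$ lie in $\Gamma_+(P_k)$, so they do not belong to $V(a,d)$. Hence $\sigma_\chi\cap V_2=\{w\}$ and $\chi_w=\lambda^{-1}$.

Suppose that $v\notin\sigma_\chi$. Some power of $\chi$ has order $p$, and it gives an affine dependence modulo $p$ among the points of $\sigma_\chi$. Since $w\equiv v\pmod p$, the set $(\sigma_\chi\cap V_1)\cup\{v\}$ is affinely dependent modulo $p$, hence over $\mathbb Q$. So $v$ lies in the affine hull of $\sigma_\chi\cap V_1$, and therefore $v\in V(a,d)$. But then $V(a,d)$ is a simplex by (a), a contradiction.

Thus $v\in\sigma_\chi$. The vectors $u-v$, $u\in\sigma_\chi\setminus\{v,w\}$, are part of a lattice basis, and $\chi_w^p=1$. The equations for $\chi$ now force $\sigma_\chi=\{v,w\}$. Conversely, $\chi_v=\lambda$, $\chi_w=\lambda^{-1}$ defines an element of $\mathfrak X$.

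*Proof of* (c). We apply Lemma 3. Write $X_i$ for the variable of $u_i^*$, and use (4) to eliminate $\ell$ and the variables of $u_1,\dots,u_4$. This gives
$$A=\mathbb C[X_1,\dots,X_4]\big/\big(X_1X_3,\ X_2X_4,\ X_1^2,\ X_3^2,\ X_4^2,\ X_2^2-X_1X_2-X_3X_2\big),$$
$$-p\,\ell=kX_1+X_2+X_3+X_4 .$$
The graded pieces of $A$ have dimensions $1,4,4$, and $\ell^2\ne0$. In the bases $(X_1,X_3,X_2,X_4)$ and $(X_1X_2,X_3X_2,X_1X_4,X_3X_4)$, multiplication by $-p\ell$ from degree $1$ to degree $2$ is given by the rows of
$$\begin{pmatrix}1&0&1&0\\0&1&0&1\\k+1&2&0&0\\0&0&k&1\end{pmatrix}.$$
This matrix has rank $3$ for $k=1$ and rank $4$ for $k=2$. So on the $9$-dimensional space $A$, the ranks of $\ell,\ell^2,\ell^3$ are $4,1,0$ for $k=1$ and $5,1,0$ for $k=2$. This proves (c). □
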